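\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{Toda flow with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every equation of the Toda hierarchy on $\Z$, every initial datum and every time interval, the classical solutions are put in bijection with the pairs of half-line spectral measures that obey a one-sided integrability condition. This gives the exact lifespan, and shows that the phase space of Kotani, Xu and Zhang is the largest possible in every degree. Their flow is extended from analytic to continuous symbols, the phase space is described in terms of the coefficients, and their growth condition is shown to be preserved.
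\end{abstract}

\section{Introduction}

The Toda lattice is the chain of particles $\ddot x_n=e^{x_{n-1}-x_n}-e^{x_n-x_{n+1}}$, $n\in\Z$. Flaschka's substitution $a_n=\frac12e^{(x_{n-1}-x_n)/2}$, $b_n=-\frac12\dot x_n$ turns it into
\begin{equation}\label{lattice}
\dot a_n=a_n(b_n-b_{n-1}),\qquad \dot b_n=2(a_{n+1}^2-a_n^2).
\end{equation}
A coefficient $q=\{a_n,b_n\}_{n\in\Z}$ with $a_n>0$, $b_n\in\R$ defines the Jacobi matrix
\[
(H_qu)_n=a_{n+1}u_{n+1}+a_nu_{n-1}+b_nu_n .
\]
For a symmetric matrix $X$ put $(X_a)_{ij}=\operatorname{sgn}(j-i)X_{ij}$. Throughout, $p$ is a real polynomial of degree $N\ge1$ with leading coefficient $p_N$. The corresponding equation of the Toda hierarchy is $\dot H=[X_a,H]$ with $H=H_{q(t)}$ and $X=p(H)$. The right side is symmetric and equals $[X+X_a,H]$, where $X+X_a$ is upper triangular. It is therefore tridiagonal, and the equation reads
\begin{equation}\label{toda}
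\dot a_n=a_n(X_{nn}-X_{n-1,n-1}),\qquad
\dot b_n=2(a_{n+1}X_{n,n+1}-a_nX_{n-1,n}).
\end{equation}
For $p(\lambda)=\lambda$ this is (\ref{lattice}). A \emph{solution} on an interval $I$ is a family of functions $a_n,b_n\in C^1(I)$ with $a_n>0$ satisfying (\ref{toda}). Nothing is assumed as $n\to\pm\infty$. The purpose of this paper is to determine all solutions.

Bounded data have a unique bounded global solution \cite{T}. On the half-line, Ifantis and Vlachou \cite{IV} gave explicit unbounded solutions, some of which explode. On $\Z$, Aggarwal \cite{A} solved (\ref{lattice}) for data of size $O(|n|^\alpha)$, $\alpha<1$. Building on \cite{ZKX}, Kotani, Xu and Zhang \cite{KXZ} introduced the space $Q_N$ recalled below. They constructed on it a continuous flow $\mathrm{Toda}(g)$, indexed by a group $\Gamma_N^{\rm real}$ of analytic symbols, which solves (\ref{toda}). They showed that $Q_N$ contains the data with
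\begin{equation}\label{growth}
a_n,\ b_n=o(|n|^{1/N})\quad\text{as }n\to\pm\infty .
\end{equation}
They asked whether (\ref{growth}) is preserved by the flow, and what membership in $Q_N$ forces on the coefficients.

The closest later result is due to S.~Zhang \cite{Z}. It says that (\ref{lattice}) has a solution on the whole time axis if and only if $q\in Q_1$, and that this solution is unique and depends continuously on $q$. It concerns $N=1$ and $I=\R$. We treat every $N$ and every $I$.

Some notation is needed. Let $H_q^+$ and $H_q^-$ be the restrictions of $H_q$ to $n\ge1$ and $n\le-1$. Let $\M_\pm(q)$ be the set of probability measures $\sigma$ on $\R$ with
\[
\int\lambda^k\,d\sigma=\bigl((H_q^\pm)^k\delta_{\pm1},\delta_{\pm1}\bigr)\quad\text{for all }k\ge0 .
\]
We call them spectral measures. The sets $\M_\pm(q)$ are never empty, and they are infinite when the moment problem is indeterminate. The space of \cite{KXZ} is
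\[
Q_N=\Bigl\{q;\ \text{some }\sigma_\pm\in\M_\pm(q)\text{ satisfy }\int e^{c|\lambda|^N}d\sigma_\pm<\infty\text{ for all }c>0\Bigr\}.
\]
The main result is the following.

\begin{theorem}\label{t1}
Let $q$ be any coefficient, and let $I\ni0$ be any interval of positive length.

(i) For each solution $q(t)$ of (\ref{toda}) on $I$ there is exactly one weakly continuous family $\sigma_\pm^t\in\M_\pm(q(t))$, $t\in I$. If $t$ is interior to $I$, then $\M_\pm(q(t))=\{\sigma_\pm^t\}$.

(ii) The map $q(\cdot)\mapsto(\sigma_+^0,\sigma_-^0)$ is a bijection from the solutions on $I$ with $q(0)=q$ onto the pairs $(\sigma_+,\sigma_-)\in\M_+(q)\times\M_-(q)$ such that
\begin{equation}\label{cond}
\int|\lambda|^ke^{2tp(\lambda)}d\sigma_++\int|\lambda|^ke^{-2tp(\lambda)}d\sigma_-<\infty
\quad\text{for all }t\in I,\ k\ge0 .
\end{equation}

In particular, there is at most one solution if $0$ is interior to $I$, and there is a solution on $\R$ if and only if $q\in Q_N$.
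\end{theorem}

For $N=1$, the case $I=\R$ recovers the existence and uniqueness theorem of \cite{Z}. By Theorem \ref{t1} the space $Q_N$ cannot be enlarged. The group acting on it can. Let
\[
G_N=\{h\in C(\R;\R);\ h(\lambda)=O(|\lambda|^N)\text{ as }|\lambda|\to\infty\}.
\]
We write $h_j\to h$ if the convergence is locally uniform and $|h_j|\le C(1+|\lambda|^N)$ with one constant $C$. As in \cite[Section 4]{KXZ}, $q_j\to q$ in $Q_N$ means that each $a_n$ and each $b_n$ converges, and that
\begin{equation}\label{unif}
\sup_j\int e^{c|\lambda|^N}d\sigma_\pm^{q_j}<\infty\quad\text{for all }c>0 .
\end{equation}
For $q\in Q_N$ the matrix $H_q$ is essentially self-adjoint, and we use the same symbol for its closure.

\begin{theorem}\label{t2}
The additive group $G_N$ has an action $\Phi$ on $Q_N$ with the following properties.

(i) If $h_j\to h$ and $q_j\to q$, then $\Phi(h_j)q_j\to\Phi(h)q$.

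(ii) $q(t)=\Phi(th)q$ solves (\ref{toda}) with $X=h(H_{q(t)})$.

(iii) $H_{\Phi(h)q}$ is unitarily equivalent to $H_q$.
\end{theorem}

Up to shifts, the maps $\mathrm{Toda}(g)$ are maps $\Phi(h)$ with analytic $h$ (Remark \ref{r1}). For bounded $q$, flows with $h\in C^2$ were constructed by Ong and Remling \cite{OR}.

The next theorem answers the two questions of \cite{KXZ}. For $n\ge1$ set
\[
M_n^+=\max_{1\le j\le n}\max(a_j,|b_j|),\qquad L_n^+=\sum_{j=1}^n\log\frac{eM_n^+}{a_j}\ \ (\ge n),
\]
and define $M_n^-$, $L_n^-$ in the same way from $a_{1-j}$, $b_{-j}$. Put
\[
\gamma_\pm=\liminf_{n\to\infty}\frac{L_n^\pm}{(M_n^\pm)^N}\in[0,\infty].
\]
Let $c_\pm$ be the supremum of all $c\ge0$ such that $\int e^{c|\lambda|^N}d\sigma<\infty$ for some $\sigma\in\M_\pm(q)$. By Theorem \ref{t1}, a solution on $(-T,T)$ exists exactly when $2|p_N|T\le\min(c_+,c_-)$.

\begin{theorem}\label{t3}
(i) Every $q$ satisfies $6^{-N}\gamma_\pm\le c_\pm\le2^{N+2}\gamma_\pm$. Hence
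\[
q\in Q_N\iff (M_n^\pm)^N=o(L_n^\pm)\ \text{ for both signs},
\]
and (\ref{toda}) is solvable on a neighborhood of $t=0$ if and only if $(M_n^\pm)^N=O(L_n^\pm)$ for both signs.

(ii) Assume (\ref{growth}). Let $h\in G_N$, $\varepsilon\in(0,1)$ and $\Phi(h)q=\{\tilde a_n,\tilde b_n\}$. Then, for all large $|n|$,
\[
\max(\tilde a_n,|\tilde b_n|)\le4\max_{|j-n|\le\varepsilon|n|}\max(a_j,|b_j|).
\]
In particular, $\Phi(h)q$ satisfies (\ref{growth}).
\end{theorem}

For random data, \cite[Corollary 1]{KXZ} requires a finite $N$-th moment. The sharp condition is weaker by a logarithm.

\begin{corollary}\label{c1}
Let $\{a_n,b_n\}_{n\in\Z}$ be stationary and $\xi=\max(a_0,|b_0|)$. If
\begin{equation}\label{mom}
\mathbb E\bigl[\xi^N/\log(e+\xi)\bigr]<\infty,
\end{equation}
then $q\in Q_N$ a.s. Conversely, if the pairs $(a_n,b_n)$ are i.i.d., $\mathbb E\log_+(1/a_0)<\infty$ and (\ref{mom}) fails, then a.s.\ (\ref{toda}) has no solution on any neighborhood of $t=0$.
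\end{corollary}

Theorem \ref{t1} contains phenomena that do not occur for $I=\R$. Any two probability measures with infinite supports and finite moments are spectral measures of some $q$, so examples are easy to give. Take $p(\lambda)=\lambda$.
\begin{itemize}
\item Let $H_q^-$ be bounded and $d\sigma_+=\mathrm{const.}\,e^{-2\lambda-\sqrt\lambda}d\lambda$ on $(0,\infty)$. The solution exists on $(-\infty,1]$. It cannot be continued, although no coefficient explodes at $t=1$.
\item Let $H_q^+$ be bounded and let $\sigma_-$ be the standard log-normal law. The measures $(1+s\sin(2\pi\log\lambda))\sigma_-$, $|s|\le1$, of Stieltjes all have the same moments. So (\ref{lattice}) has a continuum of solutions on $[0,\infty)$ with the same initial datum.
\end{itemize}
Also, if $N$ is even and $p_N>0$, existence for positive times puts no condition at all on the left half of $q$.

Existence is proved by writing the tau-functions of finite matrices as Fredholm determinants built from two Volterra operators. One involves only $e^{sp}\sigma_+$ and the other only $e^{-sp}\sigma_-$, $s\ge0$, which explains the form of (\ref{cond}). Necessity and uniqueness come from the Phragm\'en--Lindel\"of principle applied to the transfer matrix in time. Theorem \ref{t2} is a limit of QR factorizations.

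Several ingredients are borrowed. The QR solution of the finite lattice is due to Symes \cite{Sy}, and was extended to bounded operators by Deift, Li and Tomei \cite{DLT}. Exterior powers and the moment equation (\ref{weak}) were used for $N=1$ in \cite{Z}. Lemma \ref{ldet} is an instance of the known reduction of determinants with semi-separable kernels (see \cite{GM}). The action of the time transfer matrix on Weyl functions is classical for bounded data \cite{T,R}. The proof of Proposition \ref{puniq} is modeled on Bennewitz's proof of the Borg--Marchenko theorem \cite{B}; transfer matrices are compared for a similar purpose in \cite{Z2}, for the NLS hierarchy. The theorems of \cite{KXZ,Z} are not used, except that Remark \ref{r1} relies on \cite{KXZ}.

\section{Tau-function}

This section gives bounds for finite Toda flows that do not depend on the size of the matrix. A \emph{finite} coefficient is a Jacobi matrix on a finite interval of $\Z$ containing $-1,0,1$. It is extended by zero when an operator on $\ell^2(\Z)$ is needed.

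A constant is called \emph{local} if it depends only on the stated parameters and on an upper bound for finitely many of the numbers $a_j$, $1/a_j$, $|b_j|$, the set of these $j$ being determined by the parameters. Finite matrices are assumed long enough to contain these sites. We write $\pi_n$, $n\ge1$, for the polynomial with $\pi_n(H^+)\delta_1=\delta_n$. The $\pi_n$ are orthonormal for every $\sigma\in\M_+(q)$, and
\begin{equation}\label{pi}
\pi_n(\lambda)=\frac{\det(\lambda-H|_{[1,n-1]})}{a_2\cdots a_n}.
\end{equation}

\subsection{The flow on finite matrices}

Let $H$ be finite and $h$ a real function. Factor $e^{h(H)}=UR$ with $U$ orthogonal and $R$ upper triangular with positive diagonal, and set
\begin{equation}\label{qr}
\Phi(h)H=U^THU=RHR^{-1}.
\end{equation}
This matrix is symmetric and vanishes below the first subdiagonal. So it is a Jacobi matrix, and its off-diagonal entries are $a_nR_{nn}/R_{n-1,n-1}$. From $R=U^Te^{h(H)}$ and $R^{-1}=e^{-h(H)}U$ we get
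\begin{equation}\label{Rbd}
|R_{mn}|\le\|e^{h(H)}\delta_n\|,\qquad|(R^{-1})_{mn}|\le\|e^{-h(H)}\delta_m\| .
\end{equation}

\begin{lemma}\label{lqr}
$\Phi(h_1+h)=\Phi(h_1)\Phi(h)$. Moreover $H(t)=\Phi(th)H$ satisfies $\dot H=[X_a,H]$ and $\dot R=(X+X_a)R$, where $X=h(H(t))$.
\end{lemma}

\begin{proof}
If $e^{h_1(U^THU)}=U_1R_1$, then $e^{(h_1+h)(H)}=UU_1R_1R$, which is the group law. Differentiating $e^{th(H)}=UR$ gives $U^T\dot U+\dot RR^{-1}=X$. The first term is antisymmetric and the second is upper triangular, so $U^T\dot U=-X_a$.
\end{proof}

\subsection{A Fredholm determinant}

Let $H$ be finite and $X=p(H)$. For a set $S$ of sites with complement $S^c$, write $A_-=X_{SS}$, $A_+=X_{S^cS^c}$ and $F=X_{S^cS}$. Define the tau-function
\[
\tau_S(t)=e^{-2t\tr A_-}\det\bigl(e^{2tX}\bigr)_{SS}.
\]
Fix $s=2t>0$. On vector-valued functions in $L^2[0,s]$ consider
\[
(V_+f)(x)=\int_0^xe^{(x-y)A_+}f(y)\,dy,\qquad(V_-f)(x)=\int_x^se^{-(y-x)A_-}f(y)\,dy .
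\]
We use the standard properties of Fredholm determinants \cite[Chapter 3]{Si}.

\begin{lemma}\label{ldet}
$\tau_S(t)=\det(1+V_-F^TV_+F)$.
\end{lemma}

\begin{proof}
Put $W=F^TV_+F$ and
\[
(V_0f)(x)=\int_0^xe^{(x-y)A_-}f(y)\,dy,\quad(\alpha u)(x)=e^{xA_-}u,\quad\beta f=\int_0^se^{-yA_-}f(y)\,dy .
\]
Then $V_-=\alpha\beta-V_0$. The operator $V_0W$ is a product of two Hilbert--Schmidt operators and has a bounded Volterra kernel. It is thus of trace class with spectrum $\{0\}$, and $\det(1-V_0W)=1$. Hence
\[
\det(1+V_-W)=\det\bigl(1+\beta W(1-V_0W)^{-1}\alpha\bigr),
\]
where the last determinant is taken on $\ell^2(S)$. For $u\in\ell^2(S)$ let $f_-(x)$ and $f_+(x)$ be the components of $e^{xX}u$ on $S$ and $S^c$. Variation of constants gives $f_+=V_+Ff_-$ and $f_-=\alpha u+V_0Wf_-$. Evaluating at $x=s$,
\[
e^{-sA_-}(e^{sX})_{SS}\,u=u+\beta Wf_-=u+\beta W(1-V_0W)^{-1}\alpha u .
\]
Taking determinants proves the lemma.
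\end{proof}

\subsection{An a priori bound}

\begin{proposition}\label{pbound}
Let $n\in\Z$, $T>0$ and $\nu=|n|+2N$. Let $H$ be finite, with spectral measures satisfying
\[
\sum_\pm\int(1+\lambda^{2\nu})(1+e^{\pm2Tp})\,d\sigma_\pm\le B .
\]
Then $H(t)=\Phi(tp)H$ obeys $\sup_{0\le t\le T}\|H(t)\delta_n\|\le C$, where $C$ is a local constant of the initial matrix with parameters $p,n,T,B$.
\end{proposition}

\begin{proof}
All constants below are of this kind. We write $X=p(H)$ and $X(t)=p(H(t))$.

\textbf{Step 1.} We claim that $\tau_S\le C$ on $[0,T]$ whenever $S$ agrees with $\{j\le0\}$ outside $[-|n|-N,|n|+N]$. Let $E$ be the projection onto the sites $|j|\le\nu$, and set
\[
Y=(-p(H^-))\oplus0\oplus p(H^+),\qquad Y'=(-A_-)\oplus A_+ .
\]
For $1\le j\le\nu$ and $0\le s\le2T$ we have $(e^{sY})_{jj}=\int\pi_j^2e^{sp}d\sigma_+\le C$, and likewise for $-\nu\le j\le0$. So $\|Ee^{sY}E\|\le\tr Ee^{sY}E\le C$. The rows of $Y$ and $Y'$ with index $|j|>\nu$ coincide. Hence $Y'-Y=E(Y'-Y)E$, and its norm is at most $C$. Lemma \ref{lpert} gives $\|Ee^{sY'}E\|\le C$ on $[0,2T]$.

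The kernels of $EV_\pm E$ are blocks of $Ee^{|x-y|Y'}E$, so their Hilbert--Schmidt norms are at most $C$. Since $F=EFE$, Lemma \ref{ldet} yields
\[
\tau_S(t)\le\exp\bigl(\|F\|^2\,\|EV_-E\|_{HS}\,\|EV_+E\|_{HS}\bigr)\le C .
\]

\textbf{Step 2.} Let $m\in\{n-1,n\}$, $S=\{j\le m\}$ and $\tau=\tau_S$. From $e^{2tX}=R^TR$ we get $\det(e^{2tX})_{SS}=\prod_{j\le m}R_{jj}^2$. Lemma \ref{lqr} gives $\dot R_{jj}=X_{jj}(t)R_{jj}$ and
\begin{equation}\label{diag}
\dot X_{jj}(t)=2\sum_{i>j}X_{ij}(t)^2-2\sum_{i<j}X_{ij}(t)^2 .
\end{equation}
Thus $\log\tau$ and its derivative vanish at $0$, and $(\log\tau)''=4\sum_{j\le m<i}X_{ij}(t)^2$. In particular $\tau\ge1$, and
\begin{equation}\label{tau2}
4\sum_{j\le m<i}X_{ij}(t)^2\le\tau''(t)/\tau(t)\le\tau''(t).
\end{equation}

Let $\omega_S=\bigwedge_{j\in S}\delta_j$. Let $\hat X$ be the derivation induced by $X$ on the exterior power of degree $|S|$, minus the scalar $\tr X_{SS}$. By Gram's formula $\tau(t)=\|e^{t\hat X}\omega_S\|^2$, so $\tau''(t)=4\|e^{t\hat X}\hat X\omega_S\|^2$. With $S(i,j)=(S\setminus\{j\})\cup\{i\}$ we have
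\[
\hat X\omega_S=\sum_{j\le m<i}\pm X_{ij}\,\omega_{S(i,j)},\qquad
\|e^{t\hat X}\omega_{S(i,j)}\|^2=e^{2t(X_{ii}-X_{jj})}\tau_{S(i,j)}(t).
\]
Only terms with $i-j\le N$ occur, and Step 1 applies to them. Hence $\tau''\le C$ on $[0,T]$.

By (\ref{tau2}) the entries $X_{in}(t)$, $i\ne n$, are bounded. By (\ref{diag}) so is $X_{nn}(t)$. Finally, $\lambda^2\le C(1+p(\lambda)^2)$ gives $\|H(t)\delta_n\|^2\le C(1+\|X(t)\delta_n\|^2)$.
\end{proof}

\section{Identification of solutions with pairs of spectral measures}

In this section $q(t)$ is an arbitrary solution on $I$, infinite or finite, and $X=p(H_{q(t)})$, $K=X_a$. All matrices are banded, so their products are finite sums. The reflection $n\mapsto-n$ exchanges $H^+$ and $H^-$ and replaces $p$ by $-p$. Statements about the left half-line therefore follow from those about the right one.

\subsection{Evolution of the spectral measures}

Define the polynomials
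\[
w=\sum_{n=2}^{N+1}X_{1n}\pi_n,\qquad r=a_1\sum_{n=1}^NX_{0n}\pi_n .
\]
Their coefficients are continuous in $t$, and $\deg r\le N-1$. Since $X_{1,N+1}=p_Na_2\cdots a_{N+1}$, the leading term of $w$ is $p_N\lambda^N$. Let $K^+$ be the restriction of $K$ to $n\ge1$ and $v=r(H^+)\delta_1$. Restricting $\dot H=[K,H]$ gives
\[
\dot H^+=[K^+,H^+]-v\delta_1^T-\delta_1v^T,\qquad K^+\delta_1=-w(H^+)\delta_1 .
\]
Differentiating $(f(H^+)\delta_1,\delta_1)$ for a polynomial $f$, we obtain for any choice of $\sigma^t\in\M_+(q(t))$
\begin{equation}\label{weak}
\frac d{dt}\int f\,d\sigma^t=2\int wf\,d\sigma^t-2\iint\frac{f(x)-f(y)}{x-y}\,r(y)\,\sigma^t(dx)\sigma^t(dy).
\end{equation}

\begin{lemma}\label{lmeas}
Part (i) of Theorem \ref{t1} holds. For $z\notin\R$ the function $m_+(t,z)=\int(\lambda-z)^{-1}d\sigma_+^t$ satisfies on $I$
\begin{equation}\label{ricc}
\dot m_+=2\omega+2\rho\,m_+,\qquad\omega=\int\frac{w\,d\sigma_+^t}{\lambda-z},\quad\rho=\int\frac{r\,d\sigma_+^t}{\lambda-z},
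\end{equation}
and
\begin{equation}\label{lip}
|\dot m_+|\le2\|X\delta_1\|\,|\im z|^{-1}+2a_1\|X\delta_0\|\,|\im z|^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J\subset I$ be a compact interval, and let $\mu_k(t)$ be the moments of $\sigma^t$. Constants below do not depend on $\ell$. For even $\ell\ge N$ put $y=\max(1,\mu_\ell^{1/\ell})$, so that $|\mu_k|\le y^k$ for $k\le\ell$. Then (\ref{weak}) with $f=\lambda^{\ell-N}$ gives
\[
|\dot\mu_{\ell-N}-2p_N\mu_\ell|\le C\ell y^{\ell-1}\quad\text{on }J .
\]
Take $\chi\in C^1(J)$ vanishing at the ends, with $0<\chi\le1$ inside. Multiply by $\chi^\ell$, integrate the first term by parts, and use $y^\ell\le1+\mu_\ell$. With H\"older's inequality this gives
\[
\int_J(\chi y)^\ell dt\le C\ell\int_J(\chi y)^{\ell-1}dt\le C\ell|J|^{1/\ell}\Bigl(\int_J(\chi y)^\ell dt\Bigr)^{1-1/\ell}.
\]
Hence $\int_{J'}\mu_\ell\,dt\le(C'\ell)^\ell$ for each compact interval $J'$ in the interior of $J$. Equation (\ref{weak}) also gives $|\dot\mu_\ell|\le C\ell(1+\mu_{\ell+2N})$, and so $\sup_{J'}\mu_\ell\le(C''\ell)^\ell$. Therefore
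\[
\sup_{t\in J'}\int e^{\varepsilon|\lambda|}d\sigma^t<\infty\quad\text{for some }\varepsilon>0 .
\]
By Section \ref{smom}, at interior times $\sigma^t=\sigma_+^t$ is unique and weakly continuous.

Integrate (\ref{weak}) over a subinterval of $J'$. For $f=e^{s\lambda}$ both sides are analytic in $|\re s|<\varepsilon$ and have the same Taylor coefficients at $0$, so they agree. The formula $(\lambda-z)^{-1}=i\int_0^\infty e^{-is(\lambda-z)}ds$, $\im z>0$, and its conjugate extend the identity to $f=(\lambda-z)^{-1}$. This is (\ref{ricc}) at interior times, and Schwarz's inequality gives (\ref{lip}).

Let $t_0\in I$ be an endpoint. By (\ref{lip}), $m_+(t,z)$ has a limit as $t\to t_0$. The moments converge too. So $\sigma_+^t$ converges weakly to an element of $\M_+(q(t_0))$, and (\ref{ricc}) persists at $t_0$.
\end{proof}

\subsection{The transfer matrix}

Extend $(\psi_0,\psi_1)$ to a solution of $H_{q(t)}\psi=z\psi$, and define the $2\times2$ matrix $A(t,z)$ by
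\[
A(t,z)(\psi_0,\psi_1)^T=((K\psi)_0,(K\psi)_1)^T .
\]
Only the sites $|n|\le N+1$ matter here, so finite matrices cause no difficulty. The matrix $A$ is a polynomial in $z$ of degree at most $N$. Let $Z(t,z)$ solve $\dot Z=AZ$, $Z(0,z)=1$. It is entire in $z$ and real on $\R$, and Gronwall's inequality gives
\begin{equation}\label{order}
\|Z(t,z)^{\pm1}\|\le\exp\bigl(C(1+|z|)^N\bigr).
\end{equation}
Define $m_-$ from $\sigma_-^t$ in the same way as $m_+$.

\begin{lemma}\label{lweyl}
Put $\kappa=\int_0^tX_{00}\,ds$ and $\theta(z)=tp(z)-\kappa$. There are finite signed measures $\xi_\pm^t$ with $\xi_\pm^0=0$ such that, for $z\notin\R$, the functions
\begin{gather*}
\psi_0^\pm=\exp\Bigl(\mp\theta(z)+\int\frac{d\xi_\pm^t}{\lambda-z}\Bigr),\\
\psi_1^+=-a_1m_+\psi_0^+,\qquad\psi_1^-=\frac{z-b_0+a_0^2m_-}{a_1}\,\psi_0^-
\end{gather*}
satisfy
\[
\Psi(t,z):=\begin{pmatrix}\psi_0^+&\psi_0^-\\ \psi_1^+&\psi_1^-\end{pmatrix}=Z(t,z)\Psi(0,z).
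\]
Each moment $\int|\lambda|^k\,d|\xi_\pm^t|$ is bounded by a local constant of the solution on the segment between $0$ and $t$.
\end{lemma}

\begin{proof}
Let $\chi$ solve $H\chi=z\chi$ with $\chi_0=1$, $\chi_1=-a_1m_+$. The recurrence of the $\pi_n$ shows that $\chi_n=-a_1\int\pi_n(\lambda)(\lambda-z)^{-1}d\sigma_+^t$ for $n\ge1$. Since $X\chi=p(z)\chi$,
\[
(K\chi)_n=(X_{nn}-p(z))\chi_n+2\sum_{j>n}X_{nj}\chi_j .
\]
Thus
\[
(K\chi)_0=X_{00}-p(z)-2\rho,\qquad(K\chi)_1=(X_{11}-p(z))\chi_1-2a_1\omega .
\]
On the other hand $\dot\chi_0=0$, and (\ref{toda}), (\ref{ricc}) give
\[
\dot\chi_1=(X_{11}-X_{00}+2\rho)\chi_1-2a_1\omega .
\]
So $\dot\chi_n-(K\chi)_n=(p(z)-X_{00}+2\rho)\chi_n$ for $n=0,1$. With $\xi_+^t=-2\int_0^tr\sigma_+^s\,ds$, the sequence $\psi^+=\psi_0^+\chi$ therefore satisfies $\dot\psi_n^+=(K\psi^+)_n$ for $n=0,1$. The bound on the moments of $|\xi_+^t|$ follows from Schwarz's inequality.

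Reflection produces a solution $\psi^-$ of $H\psi^-=z\psi^-$ with $\psi_{-1}^-=-a_0m_-\psi_0^-$, which satisfies $\dot\psi_n^-=(K\psi^-)_n$ for $n=0,-1$. Differentiating the eigenvalue equation gives $((H-z)(\dot\psi^--K\psi^-))_0=0$, so the same holds for $n=1$.
\end{proof}

\subsection{Uniqueness and integrability}

Let $\Sigma=\{|\im z|<1\}$. We use the Phragm\'en--Lindel\"of principle in this form: an entire function of finite order is bounded in a strip or half-strip by its supremum on the boundary. We also use, for a signed measure $\xi$ and $z\notin\Sigma$,
\begin{equation}\label{exp}
\Bigl|\int\frac{d\xi}{\lambda-z}+\sum_{j<k}z^{-j-1}\int\lambda^jd\xi\Bigr|\le|z|^{-k}\int|\lambda|^k\,d|\xi| .
\end{equation}

\begin{proposition}\label{puniq}
Two solutions on $I$ with the same $q(0)$ and the same $\sigma_\pm^0$ coincide.
\end{proposition}

\begin{proof}
Mark the second solution by a tilde and fix $t$. The matrix $\Psi(0,z)$ is common to both. Its determinant is $D(z)/a_1$, where
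\begin{equation}\label{D}
D(z)=\bigl(z-b_0+a_0^2m_-+a_1^2m_+\bigr)\big|_{t=0},\qquad|D(z)|\ge|\im z| .
\end{equation}
So $\tilde ZZ^{-1}=\tilde\Psi\Psi^{-1}$ off $\R$. By Lemma \ref{lweyl} and (\ref{exp}),
\[
\Psi(t,z)\diag(e^{tp(z)},z^{-1}e^{-tp(z)})\to\diag\bigl(e^\kappa,e^{-\kappa}/a_1(t)\bigr)
\]
as $z\to\infty$ outside $\Sigma$, and similarly for $\tilde\Psi$. Thus the entire function $\tilde ZZ^{-1}$ tends there to a positive diagonal matrix. By (\ref{order}) and Phragm\'en--Lindel\"of it is bounded in $\Sigma$ as well, so it is constant. Consequently, at time $t$ and for some $\gamma>0$,
\[
\tilde a_1\tilde m_+=\gamma a_1m_+,\qquad
\frac{z-\tilde b_0+\tilde a_0^2\tilde m_-}{\tilde a_1}=\gamma\,\frac{z-b_0+a_0^2m_-}{a_1}.
\]
The leading terms at $i\infty$ give $\tilde a_1=\gamma a_1$ and $a_1=\gamma\tilde a_1$, so $\gamma=1$. Then $a_1$, $b_0$, $a_0$ and $m_\pm$ agree for the two solutions, and these determine $q(t)$.
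\end{proof}

\begin{proposition}\label{pnec}
For $t\in I$ and integers $k\ge0$ we have $\int\lambda^{2k}e^{\pm2tp}d\sigma_\pm^0\le C$. Here $C$ is a local constant, with parameters $p,t,k$, of the solution on the segment between $0$ and $t$.
\end{proposition}

\begin{proof}
We may assume $t\ne0$. All constants below, including the one in (\ref{order}), are of the stated kind. In this proof $a_1$ and $m_+$ are taken at time $0$. Put $\phi(z)=Z_{12}(t,z)/a_1$. The first row of $\Psi(t,z)=Z(t,z)\Psi(0,z)$ gives
\begin{equation}\label{row}
\psi_0^+=Z_{11}-a_1^2m_+\phi,\qquad\psi_0^--\psi_0^+=D\phi .
\end{equation}

\textbf{Step 1.} On $\partial\Sigma$ we have $|D-z|\le C$ and $|D|\ge1$, hence $|z/D-1|\le C/|z|$. By (\ref{exp}) and (\ref{row}), the entire function $G=z(z\phi-2\sinh\theta)$ satisfies
\begin{equation}\label{G}
|G(z)|\le Ce^{|\re tp(z)|}
\end{equation}
on $\partial\Sigma$. Choose $x_0$, depending only on $p$, so that $\re p$ has constant sign on each half-strip $\overline\Sigma\cap\{\pm\re z\ge x_0\}$. On the rectangle between them (\ref{G}) follows from (\ref{order}). On each half-strip we apply Phragm\'en--Lindel\"of to $Ge^{-tp}$ or $Ge^{tp}$, according to the sign of $\re tp$. So (\ref{G}) holds in all of $\Sigma$. Using it for large $|\lambda|$, and (\ref{order}) for the remaining $\lambda$, we get
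\begin{equation}\label{low}
\lambda\phi(\lambda)e^{\theta(\lambda)}\ge\tfrac12e^{2\theta(\lambda)}-C\quad\text{for }\lambda\in\R .
\end{equation}

\textbf{Step 2.} For $0<\varepsilon\le1$ let $f_\varepsilon(z)=z^{2k+1}e^{\theta(z)-\varepsilon z^{2N}}$. By (\ref{order}), the entire functions $f_\varepsilon Z_{11}$ and $f_\varepsilon\phi$ decay rapidly in $\overline\Sigma$. Hence (\ref{row}), Fubini's theorem and Cauchy's formula give
\[
\frac1{2\pi i}\int_{\partial\Sigma}f_\varepsilon\psi_0^+\,dz=a_1^2\int f_\varepsilon\phi\,d\sigma_+^0 .
\]
By (\ref{exp}), $z^{2k+1}e^\theta\psi_0^+=P(z)+c/z+O(|z|^{-2})$ on $\partial\Sigma$, with the same polynomial $P$ and the same number $c$ on both lines. The term $P$ contributes $0$ to the left side, and $c/z$ contributes $c$. The remainder contributes at most $C$, because $|e^{-\varepsilon z^{2N}}|$ is bounded on $\overline\Sigma$ uniformly in $\varepsilon$. With (\ref{low}) we obtain
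\[
\int\lambda^{2k}e^{2\theta(\lambda)-\varepsilon\lambda^{2N}}d\sigma_+^0\le C .
\]
Let $\varepsilon\to0$. Reflection gives the bound for $\sigma_-^0$.
\end{proof}

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{t1}}

Part (i) is Lemma \ref{lmeas}. By Propositions \ref{puniq} and \ref{pnec}, the map in (ii) is injective and its values satisfy (\ref{cond}). It remains to prove surjectivity. Let $(\sigma_+,\sigma_-)$ satisfy (\ref{cond}), and suppose first that $I=[0,T]$.

By Section \ref{smom} there are finite coefficients $q_j$ converging to $q$ entrywise, whose spectral measures converge weakly to $\sigma_\pm$, and for which the integrals of $(1+\lambda^{2\nu})(1+e^{\pm2Tp})$ converge for every $\nu$. By Proposition \ref{pbound}, each entry of $q_j(t)=\Phi(tp)q_j$ is bounded on $[0,T]$ uniformly in $j$. By (\ref{toda}) so is its derivative. The Arzel\`a--Ascoli theorem gives a subsequence along which every entry converges uniformly.

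The right sides of (\ref{toda}) are polynomials in finitely many entries. Hence the limit $q(t)$ satisfies (\ref{toda}), and $q(0)=q$. The first equation of (\ref{toda}) keeps $a_n(t)$ positive.

We identify the pair attached to this solution. For $0<t<T$ the moment problem of $q(t)$ is determinate, so the spectral measures of $q_j(t)$ converge weakly to $\sigma_\pm^t$. The bound (\ref{lip}) for $q_j(\cdot)$ is uniform in $j$. In the limit,
\[
\Bigl|m_+(t,z)-\int\frac{d\sigma_+}{\lambda-z}\Bigr|\le C_z\,t .
\]
Letting $t\to0$ gives $\sigma_+^0=\sigma_+$. In the same way $\sigma_-^0=\sigma_-$.

Intervals $[-T,0]$ are handled by replacing $p$ with $-p$. For general $I$, Proposition \ref{puniq} shows that the solutions on the intervals $[0,T]\subset I$ are compatible, and so are those on $[-T,0]\subset I$. By (\ref{toda}) their one-sided derivatives agree at $0$, so together they form a solution on $I$. This proves (ii).

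The last assertions follow: $\M_\pm(q)$ are single points if a solution exists around $0$, and (\ref{cond}) for $I=\R$ is the condition defining $Q_N$.

\subsection{Proof of Theorem \ref{t2}}

We allow finite $q_j$ in the definition of $q_j\to q\in Q_N$. By Section \ref{smom}, every $q\in Q_N$ is such a limit. The convergence is equivalent to that of the countably many numbers $a_n$, $b_n$, $\int e^{k|\lambda|^N}d\sigma_\pm$ ($k\in\mathbb N$), so it comes from a metric. We write $H_j=H_{q_j}$ and $H=H_q$.

\begin{lemma}\label{lsr}
Let finite $q_j$ converge to $q\in Q_N$. Then $\sup_j\|e^{c|H_j|^N}\delta_n\|<\infty$ for all $c$ and $n$. Moreover $H$ is essentially self-adjoint, $H_j\to H$ in the strong resolvent sense, and
\[
\delta_n\in\mathcal D:=\bigcap_{c>0}\Dom e^{c|H|^N}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lpert} with $Y=\pm((H_j^-)^N\oplus0\oplus(H_j^+)^N)$, $Y'=\pm H_j^N$, and $E$ the projection onto $[-|n|-N,|n|+N]$. Its hypothesis follows from (\ref{unif}), as in Step 1 of Proposition \ref{pbound}. Adding the bounds for the two signs gives the first assertion.

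It follows that $\|H^k\delta_n\|=\lim_j\|H_j^k\delta_n\|\le C_nk!$. By Nelson's analytic vector theorem, $H$ is essentially self-adjoint on finitely supported vectors. Convergence on this core implies strong resolvent convergence \cite[Theorems X.39 and VIII.25]{RS}. Lemma \ref{lweak} gives $\delta_n\in\mathcal D$.
\end{proof}

Let $h\in G_N$. Call a real orthonormal basis $\{u_n\}_{n\in\Z}\subset\mathcal D$ of $\ell^2(\Z)$ \emph{adapted} to $(q,h)$ if, for all $n$,
\begin{equation}\label{adapt}
\begin{gathered}
\operatorname{supp}e^{-h(H)}u_n\subset(-\infty,n],\qquad\operatorname{supp}e^{h(H)}u_n\subset[n,\infty),\\
(e^{h(H)}u_n)_n>0 .
\end{gathered}
\end{equation}
There is at most one such basis. Indeed, if $\{u_n'\}$ is another one, then $(u_m,u_n')=(e^{-h(H)}u_m,e^{h(H)}u_n')=0$ for $m<n$, and by symmetry for $m>n$. So $u_n'=\pm u_n$, and the last condition fixes the sign. For a finite matrix the columns of $U$ are adapted, since $e^{-h(H)}U=R^{-1}$ and $e^{h(H)}U=R^T$.

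\begin{proposition}\label{plim}
For $q\in Q_N$ and $h\in G_N$ an adapted basis exists, and $(Hu_n,u_m)=(H_{\tilde q})_{mn}$ for some $\tilde q\in Q_N$. If finite $q_j$ converge to $q$ and $h_j\to h$, then $\Phi(h_j)q_j\to\tilde q$.
\end{proposition}

\begin{proof}
Put $\tilde q_j=\Phi(h_j)q_j$ and $\tilde H_j=H_{\tilde q_j}$, and write $e^{h_j(H_j)}=U_jR_j$. By uniqueness of adapted bases, it suffices to prove the assertions along a subsequence of any given subsequence.

\textbf{Step 1.} Fix $c>0$. By (\ref{qr}), (\ref{Rbd}) and Lemma \ref{lsr}, for each $n$ the quantities $a_n$, $1/a_n$, $|b_n|$ of
\[
\Phi(h_j+t\lambda^N)q_j=\Phi(t\lambda^N)\tilde q_j
\]
are bounded uniformly in $|t|\le c$ and large $j$. As a function of $t$, this is a solution for $p=\lambda^N$ starting from $\tilde q_j$. Proposition \ref{pnec} with $t=\pm c$ shows that $\tilde q_j$ satisfies (\ref{unif}). Hence a subsequence converges to some $\tilde q\in Q_N$.

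\textbf{Step 2.} Passing to a further subsequence, let $u_n^j=U_j\delta_n$ converge weakly to $u_n$ for each $n$. By Lemma \ref{lsr} applied to $\tilde q_j$, the norms
\[
\|e^{c|H_j|^N}u_n^j\|=\|e^{c|\tilde H_j|^N}\delta_n\|
\]
are bounded in $j$. Lemma \ref{lweak} shows that $u_n\in\mathcal D$, and that
\[
e^{\pm h_j(H_j)}u_n^j\to e^{\pm h(H)}u_n,\qquad H_ju_n^j\to Hu_n\quad\text{weakly}.
\]
So the support conditions in (\ref{adapt}) hold. The two supports meet only at $n$, and therefore
\[
\|u_n\|^2=(e^{-h(H)}u_n)_n\,(e^{h(H)}u_n)_n=\lim_j(R_j^{-1})_{nn}(R_j)_{nn}=1 .
\]
Thus $u_n^j\to u_n$ in norm. It follows that the $u_n$ are orthonormal, that they satisfy (\ref{adapt}), and that $(Hu_n,u_m)=(H_{\tilde q})_{mn}$.

\textbf{Step 3.} We have $e^{-h_j(\tilde H_j)}=U_j^TR_j^{-1}$ and $\Phi(-h_j)\tilde q_j=q_j$. So Step 2 applies to $(\tilde q_j,-h_j)$, and along a subsequence $U_j^T\delta_m$ converges in norm. The limit is a unit vector with entries $(\delta_m,u_n)$, $n\in\Z$. Hence every $\delta_m$ lies in the closed span of the $u_n$.
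\end{proof}

Define $\Phi(h)q=\tilde q$. Property (iii) is part of the proposition. The group law follows from Lemma \ref{lqr} by passing to the limit.

To prove (i), let $q_j\to q$ in $Q_N$ and $h_j\to h$. Choose a finite $q_j'$ within distance $1/j$ of $q_j$ such that $\Phi(h_j)q_j'$ is within $1/j$ of $\Phi(h_j)q_j$. Then apply the proposition to $q_j'$.

To prove (ii), let finite $q_j$ converge to $q$. Whenever $t_j\to t$, we have $\Phi(t_jh)q_j\to\Phi(th)q$. By Lemmas \ref{lsr} and \ref{lweak} the entries of $X$ converge as well. Thus $a_n$, $b_n$ and $X_{mn}$ converge locally uniformly in $t$, and (\ref{toda}) passes to the limit. This completes the proof of Theorem \ref{t2}.

\begin{remark}\label{r1}
\normalfont We compare $\Phi$ with the flow of \cite{KXZ}, using facts from Sections 2.2 and 4 of that paper. Up to a shift, each $\mathrm{Toda}(g)$ equals $\mathrm{Toda}(e^f)$, where $f$ is real on $\R$, analytic near $\R\cup\{|z|\le1\}$, and $O(|z|^N)$. Define $h\in G_N$ by
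\[
2h(z+z^{-1})=f(z)+f(z^{-1}).
\]
Then $\mathrm{Toda}(e^f)=\Phi(h)$. For polynomial $f$ and bounded $q$ this follows from uniqueness in Theorem \ref{t1}; note that \cite{KXZ} writes the commutator in the opposite order. For bounded $q$ the tau-functions of \cite{KXZ} can be computed on a bounded contour, so Runge's theorem extends the identity to all $f$. Both sides are continuous in $q$, and bounded coefficients are dense in $Q_N$. In particular, Theorem \ref{t3} shows that every $\mathrm{Toda}(g)$ preserves (\ref{growth}).
\end{remark}

\subsection{Proof of Theorem \ref{t3} and Corollary \ref{c1}}

For (i) it is enough to treat the right half-line, and we drop the superscript of $M_n^+$ and $L_n^+$. If $M_n$ is bounded, then $c_+=\gamma_+=\infty$. So assume $M_n\to\infty$, and let $\sigma\in\M_+(q)$. By (\ref{pi}), the zeros of $\pi_n$ lie in $[-3M_{n-1},3M_{n-1}]$. The next two lemmas prove (i).

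\begin{lemma}
If $\gamma>0$ and $L_n\ge\gamma M_n^N$ for all large $n$, then for all large $y$
\[
\sigma(|\lambda|\ge6y)\le(ey/a_1)^2e^{-\gamma y^N}.
\]
Hence $c_+\ge6^{-N}\gamma_+$.
\end{lemma}

\begin{proof}
Choose $n$ with $M_{n-1}\le y<M_n$, and put $g_m(x)=\sum_{j=1}^m\log(ex/a_j)$. Take $m=n$ if $a_n\le M_{n-1}$, and $m=n-1$ otherwise. In both cases
\[
g_m(M_{n-1})\ge L_{n-1},\qquad g_m(M_n)\ge L_n/2 .
\]
In the second case this uses $a_n>a_1$, which makes the omitted term of $L_n$ smaller than the first one. So $g_m(x)\ge\gamma x^N/2$ at $x=M_{n-1}$ and at $x=M_n$. As functions of $\log x$, the left side is affine and the right side is convex. The inequality therefore holds at $x=y$. For $|\lambda|\ge6y$ we get
\[
|\pi_m(\lambda)|\ge\prod_{j=2}^m\frac{3y}{a_j}\ge\frac{a_1}{ey}\,e^{\gamma y^N/2}.
\]
Since $\int\pi_m^2d\sigma=1$, the claim follows.
\end{proof}

\begin{lemma}
If $c>0$ and $B=\int e^{c|\lambda|^N}d\sigma<\infty$, then for all large $n$
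\[
c(M_n/2)^N\le4L_n+\log(4B/3).
\]
Hence $c_+\le2^{N+2}\gamma_+$.
\end{lemma}

\begin{proof}
Since $L_n$ increases, it suffices to consider $n\ge2$ with $M:=M_n=\max(a_n,|b_n|)$. Then $\int\lambda^2\pi_n^2d\sigma=\|H^+\delta_n\|^2\ge M^2$, so
\[
\int_{|\lambda|>M/2}\lambda^2\pi_n^2\,d\sigma\ge\tfrac34M^2 .
\]
For $|\lambda|=Mu/2$ with $u>1$ we have $|\lambda|+3M\le7Mu/2$. By (\ref{pi}) and $L_n\ge n$,
\[
\frac{|\lambda\pi_n(\lambda)|}M\le\Bigl(\frac{7u}2\Bigr)^n\prod_{j=1}^n\frac M{a_j}=\Bigl(\frac{7u}{2e}\Bigr)^ne^{L_n}\le u^ne^{2L_n}.
\]
With $\beta=c(M/2)^N$ this gives $\frac34\le Be^{4L_n}\sup_{u\ge1}u^{2n}e^{-\beta u^N}$. If $\beta\ge2n$, the supremum is $e^{-\beta}$ and the claim follows. Otherwise $\beta<2n\le4L_n$.
\end{proof}

We turn to (ii). Assume (\ref{growth}). Then $q\in Q_N$ by (i), because $L_n^\pm\ge n$. For each $\eta>0$ and all large $|n|$, we have $\|H^k\delta_n\|\le(\eta(|n|+k))^{k/N}$ for every $k$. Given $c,\vartheta>0$, use $x^l/l!\le\vartheta^{-l}e^{\vartheta x}$ and take $\eta$ small. Then
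\[
\|e^{c|H|^N}\delta_n\|\le\sum_{l\ge0}\frac{(c\eta)^l(|n|+Nl)^l}{l!}
\le e^{\vartheta|n|}\sum_{l\ge0}\Bigl(\frac{c\eta e^{\vartheta N}}\vartheta\Bigr)^l\le2e^{\vartheta|n|}.
\]
Hence $\|e^{\pm h(H)}\delta_n\|\le e^{o(|n|)}$.

Let $\{u_n\}$ be the adapted basis. Fix $n$, and put $x=e^{-h(H)}u_n$, $y=e^{h(H)}u_n$ and $k=\lfloor\varepsilon|n|/2\rfloor$. Jensen's inequality and (\ref{adapt}) give
\[
\|H_{\tilde q}\delta_n\|^{2k}\le(H^{2k}u_n,u_n)=(H^{2k}x,y)=\sum_{l\le n\le i}y_i(H^{2k})_{il}\,x_l .
\]
Here $|x_l|\le\|e^{-h(H)}\delta_l\|$ and $|y_i|\le\|e^{h(H)}\delta_i\|$. A path of length $2k$ from $l$ to $i$ passes through $n$, so it stays in $[n-2k,n+2k]$. If $\mu$ is the maximum on the right side of (ii), the sum is therefore at most $(2k+1)^2e^{o(|n|)}(3\mu)^{2k}$. Taking the $2k$-th root gives $\|H_{\tilde q}\delta_n\|\le(3+o(1))\mu$. This completes the proof of Theorem \ref{t3}.

\medskip
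For Corollary \ref{c1}, let $\varphi(x)=x^N/\log(e+x)$, which is increasing, and $\xi_n=\max(a_n,|b_n|)$. Under (\ref{mom}) the Borel--Cantelli lemma gives $\varphi(\xi_n)=o(|n|)$ a.s., and so $\varphi(M_n^\pm)=o(n)$. Since $\mathbb E\log_+a_0<\infty$, the ergodic theorem gives $L_n^\pm\ge n(\log M_n^\pm-C)$ with a random $C$. Together with $L_n^\pm\ge n$, this yields $L_n^\pm\ge c\,n\log(e+M_n^\pm)$ with a random $c>0$. Hence $\gamma_\pm=\infty$.

Under the assumptions of the converse, the second Borel--Cantelli lemma gives $\limsup\varphi(M_n^+)/n=\infty$ a.s. The law of large numbers gives $L_n^+\le Cn\log(e+M_n^+)$. Hence $\gamma_+=0$, and Theorem \ref{t3} applies.

\section{Appendix}

\subsection{The moment problem}\label{smom}

The following classical facts are used above; see \cite{Ak}. Probability measures with finite moments and infinite support are exactly the spectral measures of half-line Jacobi matrices. Each entry of the matrix is a continuous function of finitely many moments, as long as the relevant Hankel determinants are positive. A measure with $\int e^{\varepsilon|\lambda|}d\sigma<\infty$ for some $\varepsilon>0$ is determined by its moments. If all moments of $\sigma_j$ converge, then $\{\sigma_j\}$ is tight and each weak limit point has the limiting moments. So $\sigma_j$ converges weakly when the limiting problem is determinate.

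Let $\sigma_\pm\in\M_\pm(q)$. For each sign, prescribe countably many continuous $\sigma_\pm$-integrable functions, including all monomials. Restrict $\sigma_\pm$ to $[-j,j]$, normalize, and discretize on a sufficiently fine grid. This gives finitely supported probability measures that converge weakly to $\sigma_\pm$, together with all the prescribed integrals. Their finite Jacobi matrices converge entrywise to $H_q^\pm$. Joining them by $a_0,b_0,a_1$ gives the finite coefficients $q_j$ used in Section 4.

\subsection{Two lemmas on operators}

\begin{lemma}\label{lpert}
Let $Y,Y'$ be finite matrices and $E$ an orthogonal projection with $Y'-Y=E(Y'-Y)E$. If $\|Ee^{sY}E\|\le B$ on $[0,s_0]$, then $\|Ee^{sY'}E\|\le B\exp(B\|Y'-Y\|s)$ on $[0,s_0]$.
\end{lemma}

\begin{proof}
Duhamel's formula reads
\[
Ee^{sY'}E=Ee^{sY}E+\int_0^sEe^{(s-x)Y}E\,(Y'-Y)\,Ee^{xY'}E\,dx .
\]
Apply Gronwall's inequality.
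\end{proof}

\begin{lemma}\label{lweak}
Let self-adjoint $H_j$ converge to $H$ in the strong resolvent sense, and let real continuous $f_j$ converge to $f$ locally uniformly. If $u_j\to u$ weakly and $\sup_j\|f_j(H_j)u_j\|<\infty$, then $u\in\Dom f(H)$ and $f_j(H_j)u_j\to f(H)u$ weakly.
\end{lemma}

\begin{proof}
For real $\varphi\in C_c(\R)$ we have $\varphi(H_j)\to\varphi(H)$ and $(\varphi f_j)(H_j)\to(\varphi f)(H)$ strongly \cite[Theorem VIII.20]{RS}. So each weak limit point $y$ of $f_j(H_j)u_j$ satisfies $\varphi(H)y=(\varphi f)(H)u$. Letting $0\le\varphi\uparrow1$ gives $u\in\Dom f(H)$ and $y=f(H)u$.
\end{proof}

\end{document}
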